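\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notn}{Notation}

\newcommand{\inv}{^{-1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ol}{\overline}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Orbit closures, Ramsey subgroups and invariant compact open sets for group actions without equicontinuous generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a group $G$ act on a locally compact zero-dimensional space so that every orbit closure is compact and minimal. By results of Auslander--Glasner--Weiss, Reid and Dai, the orbit closure relation is closed if $G$ has a finite, equicontinuous or compact generating set. We prove this, in Reid's local form, under a hypothesis on the action that involves no generators and is necessary as well as sufficient. For countable $G$, we show that the conclusion holds for all such actions if and only if $G$ has a finitely generated subgroup $H$ such that $G/H$ has the Ramsey property. Some soluble groups that are not finitely generated satisfy this condition. We also show, with no countability assumption, that a topologically transitive, pointwise almost periodic action on a locally compact Hausdorff space is minimal. This answers a question of Auslander and Dai.
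\end{abstract}

\section{Introduction}

Let $G$ be a group acting by homeomorphisms on a compact metrizable zero-dimensional space $X$, and let $R = \{(x,y) \mid y \in \ol{Gx}\}$ be the orbit closure relation. J.~Auslander, E.~Glasner and B.~Weiss proved that if $G$ is finitely generated and all orbit closures are minimal, then $R$ is closed (\cite[Theorem~1.8]{AGW}). C.~D.~Reid (\cite[Theorem~1.3]{Reid}) gave a local version on locally compact zero-dimensional spaces, for groups that are \textbf{equicontinuously generated}, that is, generated by a symmetric set which is equicontinuous for some compatible uniformity. X.~Dai (\cite{Dai}) then treated continuous actions of compactly generated groups. Some hypothesis is needed, by an example of McMahon and Wu (\cite{MW}).

All three proofs use word length with respect to the given generating set. In this article we use a different argument, which needs no generating set and allows us to determine how far the theorem extends. Our hypothesis concerns only the way in which orbits leave compact sets.

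\begin{defn}
Let $G$ act by homeomorphisms on a locally compact Hausdorff space $X$. For $V \subseteq X$, put $V_\infty = \bigcap_{g \in G}gV$, and let $V^*$ be the union of the compact invariant subsets of $V$.

A nonempty closed invariant set $L$ is \textbf{minimal} if every orbit in $L$ is dense in $L$. It is \textbf{transitive} (short for topologically transitive) if any two nonempty relatively open invariant subsets of $L$ meet. A point $x$ is \textbf{almost periodic} if $\ol{Gx}$ is compact and minimal; this agrees with the usual definition by return times (\cite[Lemma~3.5]{Reid}).

As in Conley's theory, a compact set $V$ is \textbf{isolating} if $V_\infty \subseteq \Int V$. A \textbf{gate} for $V$ is a compact subset of $V \sm V_\infty$ that meets every orbit meeting $V \sm V_\infty$. The action is \textbf{gated} on an open set $U$ if every isolating compact subset of $U$ has a gate.
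\end{defn}

Equicontinuously generated actions are gated on the whole space, and for these actions $V_\infty$ is a $G_\delta$ set whenever $V$ is isolating (Lemma~\ref{lem:generators}).

Our first two theorems hold in any dimension. The following was asked, for compact $X$, by Auslander and Dai (\cite[first question after Example~6.2]{AD}). For compact metrizable spaces it is immediate from the Baire category theorem, and for distal actions on compact Hausdorff spaces it is due to Ellis (\cite{Ellis78}).

\begin{thm}\label{thm:transitive}
Let $G$ act by homeomorphisms on a locally compact Hausdorff space $X$. If $X$ is transitive and all its points are almost periodic, then $X$ is compact and minimal.
\end{thm}

The next result contains \cite[Theorem~1.2]{Reid}, where $X$ is zero-dimensional and $G$ is equicontinuously generated. For compactly generated groups, compare \cite[Lemma~2.5]{Dai}.

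\begin{thm}\label{thm:vinfty}
Let $G$ act by homeomorphisms on a locally compact Hausdorff space $X$. Suppose that the action is gated on an open set $V$ and that $K = V_\infty$ is compact. Then $K$ is open if and only if it contains every transitive set that meets it. If $K$ is a $G_\delta$ set, then $K$ is open if and only if it contains every orbit closure that meets it.
\end{thm}

Combining the two, we obtain our extension of Reid's theorem.

\begin{thm}\label{thm:main}
Let $G$ be any group acting by homeomorphisms on a locally compact zero-dimensional space $X$, and suppose that the action is gated on the open set $U$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $U^*$ is open and all its points are almost periodic.
\item $V_\infty$ is open for every compact open $V \subseteq U$.
\item Every transitive set that meets $U^*$ is minimal.
\item $R \cap (W \times W)$ is closed in $W \times W$ for some open $W \supseteq U^*$.
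\item $U^*$ is open and admits a quotient map onto a locally compact zero-dimensional space, such that each fibre is invariant and each orbit in $U^*$ is dense in its fibre.
\end{enumerate}
If $U^*$ is open, or if $V_\infty$ is a $G_\delta$ set for every compact open $V \subseteq U$, they are also equivalent to:
\begin{enumerate}
\item[(vi)] If $x \in U$ and $y \in U^* \cap \ol{Gx}$, then $x \in \ol{Gy}$.
\end{enumerate}
\end{thm}

For equicontinuously generated groups, the equivalence of (i), (ii), (iv), (v) and (vi) is Reid's result; his remaining condition, recurrence, is discussed in Remark~\ref{rem:recurrence}. Condition (ii) itself implies that the action is gated on $U$, so the hypothesis is necessary for the conditions all to hold. The additional assumption for (vi) cannot be omitted (Example~\ref{exa:omega}).

We next ask for which groups these equivalences hold in every action.

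\begin{defn}
A subgroup $H$ of $G$ is a \textbf{Ramsey subgroup} if for every colouring of $G/H$ with finitely many colours and every finite $E \subseteq G/H$, some translate $gE$ is monochromatic. (This is the discrete case of finite oscillation stability; see \cite{Pestov}.) We consider two properties of a topological group $G$.
\begin{enumerate}
\item[(FG)] For each open $H \le G$ there is a finite $F \subseteq G$ with $\langle H,F \rangle = G$.
\item[(FR)] For each open $H \le G$ there is a finite $F \subseteq G$ such that $\langle H,F \rangle$ is a Ramsey subgroup of $G$.
\end{enumerate}
\end{defn}

Compactly generated groups have (FG), and (FG) implies (FR). Property (FG) comes from work of Fujita and Shakhmatov (\cite{FS}), who showed that a separable metrizable group has it exactly when it has a dense compactly generated subgroup. For those groups, sufficiency in part (a) below can therefore also be derived from the earlier results.

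\begin{thm}\label{thm:groups}
Let $G$ be a topological group. Consider all pairs $(X,U)$, where $X$ is a locally compact zero-dimensional space with a continuous action of $G$ and $U \subseteq X$ is open.
\begin{enumerate}[(a)]
\item Conditions (i)--(v) of Theorem~\ref{thm:main} are equivalent for all pairs if and only if $G$ has (FG).
\item If $G$ has (FR), then (i)--(vi) are equivalent for all pairs such that $U^*$ is open. In particular, they are equivalent if $U = X$ and all orbit closures are compact.
\item If $G$ does not have (FR) and every open subgroup has countable index, then $G$ has a continuous action on a compact metrizable zero-dimensional space in which all points are almost periodic but $R$ is not closed.
\end{enumerate}
\end{thm}

The index assumption in (c) holds for all separable groups and all $\sigma$-compact groups; we do not know whether it can be removed. By (b) and (c), a countable discrete group satisfies the conclusion of the Auslander--Glasner--Weiss theorem, as stated above, if and only if it has a finitely generated Ramsey subgroup. This is strictly weaker than finite generation.

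\begin{thm}\label{thm:soluble}
In every infinite cardinality there is a soluble group of derived length $3$ that is not finitely generated but has a $2$-generator Ramsey subgroup, and hence has (FR) as a discrete group. A discrete metabelian group has (FR) only if it is finitely generated.
\end{thm}

Thus the next statement, which extends \cite[Corollary~1.9]{AGW}, applies to discrete groups that are not finitely generated.

\begin{cor}\label{cor:distal}
Let $G$ be a topological group with (FR), acting continuously and with compact orbit closures on a locally compact zero-dimensional space. If the action is distal, then it is equicontinuous for every compatible uniformity.
\end{cor}

\begin{rem}\label{rem:recurrence}
Reid's theorem includes one further condition, $S$-recurrence, which is a requirement on all nets in $G$ whose word length over the equicontinuous generating set $S$ tends to infinity. No choice of $S$ makes this condition work in our setting. The group $G = \Sym(\bN)$, with the topology of pointwise convergence, has (FG), because each open subgroup has finitely many double cosets. Its action on $\{0,1\}^{\bN}$ is therefore gated. Bergman (\cite{Bergman}) proved that every word metric on $G$ is bounded, so all points are vacuously $S$-recurrent for every $S$. However, the indicator function of a singleton is not almost periodic. In particular, this gated action is not equicontinuously generated.
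\end{rem}

\section{Proofs of Theorems~\ref{thm:transitive} and~\ref{thm:vinfty}}

\begin{notn}
All spaces are Hausdorff, and a space is \textbf{zero-dimensional} if its clopen sets form a base. Actions are on the left, continuous actions are jointly continuous, and `invariant' means $G$-invariant unless another group is named. A set $S \subseteq G$ is \textbf{equicontinuous} if for each point $x$ and entourage $E$, we have $(sx,sy) \in E$ for all $s \in S$ and all $y$ in some neighbourhood of $x$.
\end{notn}

Every orbit closure is transitive. In a transitive set, every nonempty relatively open invariant subset is dense, since the complement of its closure is again relatively open and invariant. To prove Theorem~\ref{thm:transitive} we must intersect an arbitrary number of such dense open sets. The proof of the Baire category theorem can be continued past limit ordinals here, because a minimal set that meets an open invariant set lies entirely inside it.

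\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
For a nonempty open set $O$, let
\[
\widehat{O} = \{x \in X \mid Gx \cap O \neq \emptyset\}.
\]
This set is open and dense, and it contains every minimal set that meets $O$. Call a family of nonempty open sets \emph{linked} if there is one compact minimal set meeting all of its members. If the family of all nonempty open sets is linked, then some compact minimal set is dense, hence equal to $X$, and we are done.

Otherwise, take a family $\{O_\alpha \mid \alpha < \kappa\}$ that is not linked, with the cardinal $\kappa$ as small as possible. Every orbit closure is compact and minimal, so
\begin{equation}\label{eq:empty}
\bigcap_{\alpha < \kappa}\widehat{O_\alpha} = \emptyset.
\end{equation}
Finitely many dense open sets have a common point, so $\kappa$ is infinite.

We recursively choose open sets $W_\alpha$ for $\alpha < \kappa$, such that $\ol{W_\alpha}$ is a compact subset of $\widehat{O_\alpha}$ and $\{W_\beta \mid \beta \le \alpha\}$ has the finite intersection property. Suppose that $W_\beta$ has been chosen for all $\beta < \alpha$. Let $\mc{F}$ be the family of intersections of finitely many of these sets, including the empty intersection $X$. The members of $\mc{F}$ are nonempty and open. Moreover $\mc{F}$ is finite if $\alpha$ is finite, and has cardinality at most $|\alpha|$ otherwise. Hence $\mc{F} \cup \{O_\alpha\}$ has fewer than $\kappa$ members, and some compact minimal set $M$ meets all of them. Since $M$ meets $O_\alpha$, we have $M \subseteq \widehat{O_\alpha}$. By local compactness there is an open set $W_\alpha \supseteq M$ whose closure is a compact subset of $\widehat{O_\alpha}$. As $W_\alpha$ contains $M$, it meets every member of $\mc{F}$. This completes the recursion.

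The compact sets $\ol{W_\alpha}$, for $\alpha < \kappa$, have the finite intersection property. They therefore have a common point, contradicting (\ref{eq:empty}).
\end{proof}

\begin{rem}
The question in \cite{AD} is also posed for monoids of continuous maps of a compact Hausdorff space. In that setting, topological transitivity means precisely that each $\widehat{O}$ is dense, and almost periodic points again have minimal orbit closures. The proof above uses nothing else, so it answers that version too.
\end{rem}

The use of Zorn's lemma in the next proof is modelled on the topological form of Rudin's lemma in domain theory (see \cite{HK}).

\begin{proof}[Proof of Theorem~\ref{thm:vinfty}]
Suppose that $K$ is open and that $L$ is a transitive set meeting $K$. Then $L \cap K$ and $L \sm K$ are disjoint, invariant and open in $L$, so $L \subseteq K$. This gives `only if' in both statements.

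Now suppose that $K$ is not open. Let $\mc{N}$ be the set of compact neighbourhoods of $K$ contained in $V$; it is a base of neighbourhoods of $K$. Each $W \in \mc{N}$ satisfies $W_\infty = K$, so it is isolating and has a gate $C_W \subseteq W \sm K$.

Call a closed invariant set $Y$ \emph{adherent} if $\ol{Y \sm K}$ meets $K$. Thus $X$ is adherent. We claim that $Y$ is adherent if and only if it meets $C_W$ for every $W \in \mc{N}$. Indeed, if $Y$ is adherent and $W \in \mc{N}$, then $Y$ contains a point of $W \sm K$, and the orbit of that point meets $C_W$. If $Y$ is not adherent, then some $W \in \mc{N}$ is disjoint from $\ol{Y \sm K}$, and so $Y \cap C_W = \emptyset$.

The gates are compact, so the claim shows that the intersection of a chain of adherent sets is adherent. By Zorn's lemma there is an adherent set $L$ with no proper adherent subset. Suppose that $O_1$ and $O_2$ are disjoint nonempty relatively open invariant subsets of $L$. Then $L$ is the union of the proper closed invariant subsets $L \sm O_1$ and $L \sm O_2$. Closure commutes with finite unions, so one of the two is adherent, a contradiction. Hence $L$ is transitive. Being closed and adherent, $L$ meets both $K$ and $X \sm K$. This proves the first statement.

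Suppose in addition that $K$ is a $G_\delta$ set. Then there is a descending sequence $(W_n)$ in $\mc{N}$ with intersection $K$. The sets $L \sm K$ and $L \cap G(\Int W_n)$ are nonempty, invariant and open in $L$, hence dense in $L$. Since $L$ is locally compact, the Baire category theorem gives a point $x$ in all of them. The sets $\ol{Gx} \cap W_n$ form a descending sequence of nonempty compact sets. Thus $\ol{Gx}$ meets $K$, although $x \notin K$.
\end{proof}

We finish the section by checking that the hypotheses used in earlier work provide gates.

\begin{lem}\label{lem:generators}
Let $G$ act by homeomorphisms on a locally compact Hausdorff space $X$. Suppose that either
\begin{enumerate}[(a)]
\item $G$ is equicontinuously generated; or
\item $G$ is a topological group with (FG) and the action is continuous.
\end{enumerate}
Then the action is gated on $X$. In case (a), $V_\infty$ is a $G_\delta$ set for every isolating compact set $V$.
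\end{lem}

\begin{proof}
Let $V$ be isolating and put $K = V_\infty$. We first find a symmetric generating set $S \ni 1$ and an open set $W \supseteq K$ such that $SW \subseteq V$.

In case (a), let $S \ni 1$ be a symmetric equicontinuous generating set. Since $V$ is a neighbourhood of the compact set $K$, there is an entourage $E$ such that $y \in V$ whenever $x \in K$ and $(x,y) \in E$. As $K$ is invariant, equicontinuity gives each $x \in K$ an open neighbourhood $W_x$ with $SW_x \subseteq V$. Take $W = \bigcup_{x \in K}W_x$.

In case (b), continuity and the compactness of $K$ give a symmetric open identity neighbourhood $O$ and an open set $W' \supseteq K$ with $OW' \subseteq V$. The subgroup $\langle O \rangle$ is open, so $S = O \cup F$ generates $G$ for some finite symmetric set $F \ni 1$. Take $W = W' \cap \bigcap_{f \in F}f\inv(\Int V)$.

In both cases $C = V \sm W$ is a compact subset of $V \sm K$. If $x \in V$ and $Gx$ misses $C$, then $Gx \cap V \subseteq W$. It follows that $S$ maps $Gx \cap V$ into itself, so $Gx \subseteq V$ and $x \in K$. Thus $C$ is a gate for $V$.

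In case (a) the set $S$ does not depend on $V$. Starting with $V_0 = V$, we can therefore choose compact neighbourhoods $V_n$ of $K$ with $SV_{n+1} \subseteq V_n$. Then $S^nV_n \subseteq V$ for all $n$, so $K = \bigcap_n \Int V_n$.
\end{proof}

\section{Orbit closures for gated actions}

In a locally compact zero-dimensional space, every compact set has a base of compact open neighbourhoods. Consequently it is enough to find gates for compact open sets.

\begin{lem}\label{lem:clopen}
Let $G$ act by homeomorphisms on a locally compact zero-dimensional space $X$ and let $U \subseteq X$ be open. If every compact open subset of $U$ has a gate, then the action is gated on $U$. In particular, condition (ii) of Theorem~\ref{thm:main} implies that the action is gated on $U$.
\end{lem}

\begin{proof}
Given an isolating set $V \subseteq U$, choose a compact open set $W$ with $V_\infty \subseteq W \subseteq V$. Then $W_\infty = V_\infty$, and if $C$ is a gate for $W$, then $C \cup (V \sm W)$ is a gate for $V$. Under (ii), we can take $C = W \sm W_\infty$.
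\end{proof}

Several implications need no hypothesis on the action. Apart from those involving (iii), the arguments below are essentially those of \cite[\S3]{Reid}; we include them for completeness.

\begin{prop}\label{prop:general}
Let $G$ act by homeomorphisms on a locally compact zero-dimensional space $X$ and let $U \subseteq X$ be open. Then the conditions of Theorem~\ref{thm:main} satisfy
\[
\mathrm{(ii)} \Rightarrow \mathrm{(v)} \Rightarrow \mathrm{(iv)} \Rightarrow \mathrm{(iii)} \Rightarrow \mathrm{(vi)}
\quad\text{and}\quad
\mathrm{(v)} \Rightarrow \mathrm{(i)} \Rightarrow \mathrm{(iii)}.
\]
If $U^*$ is open, then also $\mathrm{(vi)} \Rightarrow \mathrm{(i)}$.
\end{prop}

\begin{proof}
We use throughout that $\ol{Gx}$ is a compact subset of $U^*$ for all $x \in U^*$.

(ii) $\Rightarrow$ (v).
Let $\mc{B}$ be the set of compact open invariant subsets of $U$. Given $x \in U^*$ and an open set $O \supseteq \ol{Gx}$, choose a compact open set $V$ with $\ol{Gx} \subseteq V \subseteq O \cap U$. Then
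\begin{equation}\label{eq:base}
V_\infty \in \mc{B} \quad\text{and}\quad \ol{Gx} \subseteq V_\infty \subseteq O.
\end{equation}
Hence $U^* = \bigcup\mc{B}$ is open, and $\ol{Gx}$ is the intersection of the members of $\mc{B}$ containing $x$. If $y \in \ol{Gx}$, then $x$ and $y$ lie in the same clopen invariant sets, so $\ol{Gy} = \ol{Gx}$. The orbit closures therefore partition $U^*$. Let $\phi: U^* \rightarrow Y$ be the quotient map of this partition. Each $B \in \mc{B}$ is a union of fibres, so $\phi(B)$ is compact and clopen. By (\ref{eq:base}), these sets separate the points of $Y$ and form a base. Thus $Y$ is Hausdorff, locally compact and zero-dimensional.

(v) $\Rightarrow$ (i) and (iv).
Let $\phi$ be the quotient map. The fibre through $x \in U^*$ is closed in $U^*$ and has $Gx$ as a dense subset, so it equals $\ol{Gx}$. Hence $\ol{Gx}$ is compact and minimal, giving (i). Moreover, on $W = U^*$ the relation $R$ is given by the closed condition $\phi(x) = \phi(y)$, giving (iv).

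(iv) $\Rightarrow$ (iii).
Let $L$ be transitive and let $y \in L \cap U^*$. If $O$ and $O'$ are nonempty relatively open subsets of $L \cap W$, then $GO$ meets $O'$, so $R$ meets $O \times O'$. As $R \cap (W \times W)$ is closed in $W \times W$, it follows that $R$ contains $(L \cap W) \times (L \cap W)$. In particular, $\ol{Gy}$ contains $L \cap W$, and so it contains the dense subset $G(L \cap W)$ of $L$. Thus $L = \ol{Gy} \subseteq U^* \subseteq W$. Now $L \times L \subseteq R$, which says that $L$ is minimal.

(i) $\Rightarrow$ (iii).
Let $L$ be a transitive set meeting $U^*$. Then $L \cap U^*$ is an open, invariant and dense subset of $L$. As a space in its own right it is locally compact and transitive, and its points are almost periodic. By Theorem~\ref{thm:transitive} it is compact and minimal. It is therefore closed in $L$, and so equal to $L$.

(iii) $\Rightarrow$ (vi).
Apply (iii) to the transitive set $\ol{Gx}$.

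Finally, (vi) implies that $\ol{Gx}$ is minimal for each $x \in U^*$. If $U^*$ is open, this is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:general}, it remains to prove that (iii) implies (ii), and that (vi) implies (ii) under the $G_\delta$ assumption. Let $V \subseteq U$ be compact and open. Then $V_\infty$ is a compact subset of $U^*$ and the action is gated on $V$.

Assume (iii). A transitive set that meets $V_\infty$ is minimal, and is therefore contained in $V_\infty$. By Theorem~\ref{thm:vinfty}, $V_\infty$ is open.

Assume instead (vi), and suppose that $V_\infty$ is a $G_\delta$ set. Let $x \in X$ and $y \in \ol{Gx} \cap V_\infty$. Since $U$ is a neighbourhood of $y$, we have $gx \in U$ for some $g \in G$. Then $gx \in \ol{Gy} \subseteq V_\infty$ by (vi), so $\ol{Gx} \subseteq V_\infty$. Again $V_\infty$ is open by Theorem~\ref{thm:vinfty}.
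\end{proof}

The following example shows that transitive sets cannot always be replaced by orbit closures, either in Theorem~\ref{thm:vinfty} or in Theorem~\ref{thm:main}.

\begin{exa}\label{exa:omega}
Give ordinals the order topology. Let $D$ be the topological disjoint union of the spaces $\{\beta\} \times [0,\beta]$ for $\beta < \omega_1$, let $D^+$ be its one-point compactification, and put $P = (D^+)^{\bN}$. Let $X = (\omega_1 \times P) \cup \{\infty\}$ be the one-point compactification of $\omega_1 \times P$. This is a compact zero-dimensional space in which $\infty$ is not isolated. For $\alpha < \beta < \omega_1$, with $\alpha$ zero or a successor, the map
\[
\big(\gamma,(p_1,p_2,\dots)\big) \mapsto \big(\alpha,((\beta,\gamma),p_1,p_2,\dots)\big)
\]
is a homeomorphism from the compact open set $(\alpha,\beta] \times P$ onto a compact open subset of $\{\alpha\} \times P$. Let $\tau_{\alpha,\beta}$ be the involution of $X$ that exchanges these two sets by this map and fixes all other points. Let $G$ be the group generated by all the $\tau_{\alpha,\beta}$, and let $U = X \sm (\{0\} \times P)$.

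Every orbit other than $\{\infty\}$ meets $\{0\} \times P$, so $U^* = U_\infty = \{\infty\}$ and (ii) fails. For $x = (\gamma,p)$, let $\rho(x) < \omega_1$ be the supremum of $\gamma$ and the second entries of those $p_n$ that lie in $D$. Each $\tau_{\alpha,\beta}$ preserves $\rho$, so $Gx$ lies in the compact set $[0,\rho(x)] \times P$. Hence $\infty \notin \ol{Gx}$, and (vi) holds.

Nevertheless, the action is gated on $U$. Let $V \subseteq U$ be compact and open. If $\infty \notin V$, then $V_\infty = \emptyset$ and $V$ is a gate for itself. Otherwise $V \supseteq [\alpha,\omega_1) \times P$ for some successor $\alpha$. Then $V \cap ([0,\alpha] \times P)$ is a gate, because $\tau_{\alpha,\gamma}$ sends $\{\gamma\} \times P$ into $\{\alpha\} \times P$ for all $\gamma > \alpha$.
\end{exa}

\section{Ramsey subgroups}

A subgroup containing a Ramsey subgroup is again Ramsey, since colourings can be pulled back along the map of coset spaces. In particular, a discrete group has (FR) if and only if it has a finitely generated Ramsey subgroup.

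Given $H \le G$ and a finite set $A$, the group $G$ acts on the compact zero-dimensional space $A^{G/H}$ by $(gc)(p) = c(g\inv p)$. If $G$ is a topological group and $H$ is open, this action is continuous. The next lemma is an instance of the standard translation between Ramsey properties and minimal sets (see \cite{Pestov}).

\begin{lem}\label{lem:ramsey}
Let $H$ be a subgroup of $G$.
\begin{enumerate}[(a)]
\item If $H$ is Ramsey and $G$ acts minimally on a compact space $M$, then the only clopen $H$-invariant subsets of $M$ are $\emptyset$ and $M$.
\item If $H$ is not Ramsey, then $\{0,1\}^{G/H}$ has a minimal subset that contains no constant function.
\end{enumerate}
\end{lem}

\begin{proof}
(a)
Suppose that $B \neq \emptyset,M$ is clopen and $H$-invariant. By minimality and compactness, there is a finite $E \subseteq G$ with $EB = E(M \sm B) = M$. Fix $x \in M$, and colour the coset $gH$ according to whether or not $x \in gB$. For each $g \in G$ there are $e,e' \in E$ with $x \in geB$ and $x \notin ge'B$. Thus no translate of $\{eH \mid e \in E\}$ is monochromatic, a contradiction.

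(b)
For some finite set $A$ and finite $E \subseteq G/H$, the set of colourings in $A^{G/H}$ with no monochromatic translate of $E$ is nonempty. This set is compact and invariant, so it contains a minimal set $M$. Choose $c \in M$ and a value $a$ of $c$. Composition with the indicator function of $a$ maps $M$ onto a minimal subset of $\{0,1\}^{G/H}$, and it maps $c$ to a nonconstant function. Constant functions are fixed points, so this minimal set contains none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(a)
If $G$ has (FG), then (i)--(v) are equivalent by Lemma~\ref{lem:generators} and Theorem~\ref{thm:main}.

Conversely, let $H$ be an open subgroup such that $\langle H,F \rangle \neq G$ for all finite $F$. Let $X$ be the set of all left cosets of subgroups containing $H$, topologized as a subspace of $\{0,1\}^G$. A subset $x$ of $G$ belongs to $X \cup \{\emptyset\}$ if and only if $xH = x$ and $ab\inv c \in x$ for all $a,b,c \in x$. These are closed conditions, so $X \cup \{\emptyset\}$ is compact, and $X$ is locally compact and zero-dimensional. The action by left translation is continuous, since $X$ embeds equivariantly in $\{0,1\}^{G/H}$.

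Let $k: X \rightarrow \{0,1\}^G$ send each coset $gK$ to the subgroup $K$. On the open set $\{x \mid a \in x\}$ we have $k(x) = a\inv x$, so $k$ is continuous. Its fibres are the orbits. Hence the orbits are closed and $R = \{(x,y) \mid k(x) = k(y)\}$ is closed, so (iv) holds for $U = X$. On the other hand, $V = \{x \in X \mid 1 \in x\}$ is compact and open, and $V_\infty$ consists of the single point $G$. This point is the limit of the net of proper subgroups $\langle H,F \rangle$. Thus $V_\infty$ is not open, and (ii) fails.

(b)
By Proposition~\ref{prop:general}, it suffices to show that (i) implies (ii). Assume (i). We first show that the action is gated on the open set $U^*$.

Let $V \subseteq U^*$ be compact and open. By continuity and compactness, $OV \subseteq V$ for some symmetric identity neighbourhood $O$, so the setwise stabilizer $H$ of $V$ is open. Choose a finite symmetric set $F \ni 1$ such that $\langle H,F \rangle$ is Ramsey, and put
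\[
C = V \sm \bigcap_{f \in F}fV.
\]
This is a compact open subset of $V \sm V_\infty$. Suppose that $x \in V$ and that $Gx$ misses $C$. Since $C$ is open, the compact minimal set $M = \ol{Gx}$ also misses $C$. Hence each element of $F$ maps $M \cap V$ into itself, and $M \cap V$ is $\langle H,F \rangle$-invariant. Lemma~\ref{lem:ramsey}(a) gives $M \subseteq V$, so $x \in V_\infty$. Thus $C$ is a gate for $V$, and the action is gated on $U^*$ by Lemma~\ref{lem:clopen}.

Since $(U^*)^* = U^*$, Theorem~\ref{thm:main} now shows that (ii) holds with $U^*$ in place of $U$. Given any compact open $V \subseteq U$, we have $V_\infty \subseteq U^*$, so there is a compact open set $W$ with $V_\infty \subseteq W \subseteq V \cap U^*$. Then $V_\infty = W_\infty$ is open, as required.

(c)
Let $H$ be an open subgroup such that $\langle H,F \rangle$ is not Ramsey for any finite $F$. Write $G/H = \{g_nH \mid n \ge 1\}$ and put $H_n = \langle H,g_1,\dots,g_n \rangle$, so that $G$ is the ascending union of the $H_n$. Let $\Omega = \{0,1\}^{G/H}$, a compact metrizable space, and let $\Omega_n$ be the copy of $\{0,1\}^{G/H_n}$ in $\Omega$ obtained by pulling back functions. The sets $\Omega_n$ are closed, invariant and descending. Their intersection consists of the two constant functions $\mathbf{0}$ and $\mathbf{1}$.

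By Lemma~\ref{lem:ramsey}(b), there are minimal sets $M_n \subseteq \Omega_n$ containing no constant function. The invariant set
\[
X = \{\mathbf{0},\mathbf{1}\} \cup \bigcup_{n \ge 1}M_n = \bigcap_{n \ge 1}\big(M_1 \cup \dots \cup M_{n-1} \cup \Omega_n\big)
\]
is compact and is a union of minimal sets. Translating a nonconstant function, we find $x_n,y_n \in M_n$ with $x_n(H) = 0$ and $y_n(H) = 1$. Then $x_n(gH) = 0$ and $y_n(gH) = 1$ for all $g \in H_n$, so $(x_n,y_n) \rightarrow (\mathbf{0},\mathbf{1})$. As $(x_n,y_n) \in R$ and $(\mathbf{0},\mathbf{1}) \notin R$, the relation $R$ is not closed.
\end{proof}

Recall that an action on $X$ is \textbf{distal} if $\ol{G(x,y)}$ misses the diagonal of $X \times X$ whenever $x \neq y$. As in \cite{AGW} and \cite{Reid}, we obtain equicontinuity by passing to $X \times X$.

\begin{proof}[Proof of Corollary~\ref{cor:distal}]
Ellis proved that if an action on $X$ is distal and has compact orbit closures, then every point of $X \times X$ is almost periodic (\cite[Theorem~1]{Ellis58}; see also \cite[Theorem~3.2]{Reid}). By Theorem~\ref{thm:groups}(b), the set $V_\infty$ is therefore open for every compact open $V \subseteq X \times X$. Let $x \in X$ and let $E$ be an entourage. The compact set $\ol{G(x,x)}$ lies in the diagonal, so it has a compact open neighbourhood $V \subseteq E$. Then $\{y \mid (x,y) \in V_\infty\}$ is a neighbourhood of $x$, and its points satisfy $(gx,gy) \in E$ for all $g \in G$.
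\end{proof}

It remains to separate (FR) from finite generation. We need the following classical result (see \cite[Chapter~2]{GRS}).

\begin{thm}[Gallai]\label{thm:gallai}
For every colouring of $\bZ^r$ with finitely many colours and every finite $E \subseteq \bZ^r$, there are $a \in \bZ^r$ and an integer $n \ge 1$ such that $\{a + ne \mid e \in E\}$ is monochromatic.
\end{thm}

The groups below are variants of P.~Hall's soluble groups built from a shift and a diagonal operator on a rational vector space (\cite{Hall}).

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
Let $B$ be a vector space over $\bQ$ of infinite dimension $\kappa$, and let $A = \bigoplus_{i \in \bZ}B$. Choose a sequence $(d_i)_{i \in \bZ}$ of positive integers in which every positive integer occurs in arbitrarily long constant runs. Let $t$ be the shift on $A$, and let $d$ be the automorphism of $A$ that multiplies the $i$-th coordinate by $d_i$ for all $i$. Put $H = \langle t,d \rangle$ and $G = A \rtimes H$. The conjugates of $d$ by powers of $t$ commute, so $H$ is metabelian. Thus $G$ is soluble of derived length at most $3$, and $|G| = \kappa$. Every finite subset of $G$ lies in a proper subgroup $(\bigoplus_{i \in \bZ}B_0) \rtimes H$, where $B_0$ is a finite-dimensional subspace of $B$. Hence $G$ is not finitely generated.

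Identify $G/H$ with $A$, on which $G$ acts by affine maps. Take a finite colouring of $A$ and a finite set $E \subseteq A$. The subgroup generated by $E$ is free abelian of finite rank, so by Theorem~\ref{thm:gallai}, some set $\{a + ne \mid e \in E\}$ with $a \in A$ and $n \ge 1$ is monochromatic. The elements of $E$ are supported in a common finite interval of $\bZ$. By the choice of $(d_i)$, some conjugate $h$ of $d$ by a power of $t$ multiplies all coordinates in this interval by $n$. The monochromatic set is then $a + hE$, a $G$-translate of $E$. So $H$ is a Ramsey subgroup. That the derived length of $G$ is exactly $3$ will follow from the second assertion of the theorem.

For that assertion, let $G$ be any metabelian group with a finitely generated Ramsey subgroup $H$, and let $G'$ be its derived group. We show that $H = G$.

The normal subgroup $HG'$ is Ramsey. Suppose that $Q = G/HG'$ has an element $q \neq 1$. The graph on $Q$ whose edges are the translates of $\{1,q\}$ has all degrees at most $2$, so it has a proper colouring with three colours. This contradicts the Ramsey property. Hence $G = HG'$.

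We may therefore identify $G/H$ with the abelian group $A = G'/(G' \cap H)$, written additively, on which $G'$ acts by translations and $H$ acts by conjugation. In particular, $A$ is a module over the finitely generated commutative ring $\Lambda = \bZ[H/(H \cap G')]$. Suppose that $a \in A$ is nonzero, and let $\mathfrak{m}$ be a maximal ideal containing its annihilator. There is a module homomorphism $\psi: \Lambda a \rightarrow \Lambda/\mathfrak{m}$ with $\psi(a) = 1$. The field $\Lambda/\mathfrak{m}$ is finitely generated as a ring, and so is finite. Each $h \in H$ acts as a unit of $\Lambda$, so $\psi(ha) \neq 0$.

Choose a representative $r$ of each coset of $\Lambda a$ in $A$, and give $r + b$ the colour $\psi(b)$ for $b \in \Lambda a$. Every $G$-translate of $\{0,a\}$ has the form $\{c,c+ha\}$, and its two points have colours differing by $\psi(ha) \neq 0$. This again contradicts the Ramsey property. Thus $A = 0$, and $G = H$ is finitely generated.
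\end{proof}

\end{document}
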